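\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Simple polytopes with prescribed regular or chiral facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abstract polytope is \emph{simple} if its vertex-figures are simplices. For every finitely presented group $G$ and every $n \geq 4$, we construct finite regular and chiral facets whose universal simple $n$-polytope has, up to finite index and center, a direct power of the commutator subgroup of some $G \wr \Alt(m)$ as its group. We then show that no algorithm decides whether a finite regular or chiral polytope is the facet of a simple chiral $n$-polytope, or of a finite one. The same holds for simple regular polytopes, and for the finiteness of the universal simple polytope.
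\end{abstract}

\section{Introduction}

A convex polytope of dimension $n$ is simple if exactly $n$ facets meet at each vertex. The simple convex regular polytopes are easy to list, because the dihedral angle of a facet determines whether its copies close up. \emph{Abstract polytopes} keep the incidence properties of convex polytopes and forget the geometry, so there is no angle to measure. The two most studied classes are the \emph{regular} polytopes, which have all possible symmetry, and the \emph{chiral} polytopes, which have all possible rotations but no reflections.

The \emph{amalgamation problem} asks whether there is a regular or chiral polytope with given facets $\calK$ and vertex-figures $\calL$. When there is, one also asks for the group of the universal such polytope, and whether it is finite. Schulte and Weiss single out the case where $\calK$ is a finite regular or chiral polytope and $\calL$ is a convex regular polytope \cite[Problems 12 and 13]{problems}. If $\calK$ is regular and $\calL$ is a cross-polytope, the answer is known: the universal polytope is finite exactly when $\calK$ is neighborly \cite[Thm. 8E10]{arp}. Schulte and Weiss point out that both problems are open even when $\calL$ is a simplex. Answers are known for special facets, such as the regular torus maps of type $\{6,3\}$ \cite[Ch. 11]{arp}.

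With $\calL$ fixed, this is a question about facets alone. Cunningham \cite{nonflat} asks which regular polytopes are facets of chiral polytopes, and shows that flatness is an obstruction. (A polytope is \emph{flat} if all of its facets contain all of its vertices.) On the positive side, there are general constructions of chiral polytopes of high rank \cite{extensions, pellicer}, including many whose duals are simple \cite{cho}.

We show that the simplex case has no effective solution in any rank $n \geq 4$. Theorem~\ref{universality} turns an arbitrary finitely presented group $G$ into a regular facet and a chiral facet, and determines the groups of their universal simple polytopes. If $H_1(G) = H_2(G) = 0$, then these groups contain a direct power of $G$ with finite index. The regular facet always lies in a finite flat simple regular polytope, but Theorem~\ref{flat-or-chiral} shows that it lies in a simple chiral polytope if and only if $G \neq 1$. A variant of the construction controls whether there is any simple polytope with the given facets. Theorem~\ref{undecidable} collects the resulting undecidable problems.

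Section~\ref{graph} encodes $G$ in an edge-colored graph, Section~\ref{facets} defines the facets, and Section~\ref{group} computes the universal group. The graphs and their connected sums come from the theory of crystallizations \cite{fgg}. Isolating a cycle of a permutation by its length is a familiar device, used for example in \cite{cho}. Wreath products arise from local relations among permutations in the work of Rowen, Teicher and Vishne \cite{rtv} and of Sinchuk \cite{sinchuk}, and the last step of our computation is in that spirit. The main difficulty here is that a symmetric facet must treat all orderings of the colors alike, and we have to prove that the different orderings do not interact.

\section{Background}

\subsection{Simple regular and chiral polytopes}

We refer to \cite{arp} for abstract polytopes and to \cite{chiral} for chiral polytopes. Fix $n \geq 4$. Let $F$ be the free product of $n$ groups $\langle a_1 \rangle, \ldots, \langle a_n \rangle$ of order 2. The string Coxeter group $[\infty, 3, \ldots, 3]$ of rank $n$ is
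\[ W = F \rtimes \Sym(n), \qquad \rho_0 = a_1, \quad \rho_i = (i \;\; i+1). \]
Let $W^+$ and $F^+$ be the subgroups of words of even length in the $\rho_i$ and in the $a_i$, respectively. Let $F_k^+$ consist of the elements of $F^+$ that do not involve $a_k$.

\begin{proposition}
\label{polytopal}
Suppose that $R \leq F^+$ is normal in $W^+$. Then $W^+/R$ is the rotation group of a simple $n$-polytope $\calP(R)$, which is regular if $R$ is normal in $W$ and chiral otherwise. Its facets arise in the same way, in rank $n-1$, from $R \cap F_n^+$.
\end{proposition}

\begin{proof}
The group $W^+/R$ maps onto $W^+/F^+$, the rotation group of $\{2,3,\ldots,3\}$, and this map is one-to-one on the vertex-figure subgroup. The quotient criterion \cite[Lem. 3.2]{bjs} says that the intersection property lifts along such a map. The rest is the correspondence between polytopes and rotation groups in \cite{chiral}.
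\end{proof}

Let $\calK$ be the $(n-1)$-polytope defined in this way by a subgroup $R_n \leq F_n^+$. A \emph{simple extension} of $\calK$ is a simple $n$-polytope whose facets are all isomorphic to $\calK$. If $\calK$ is chiral, we require the extension to be chiral. Let $R$ be the normal closure of $R_n$ in $W^+$, and put
\[ H_n = F_n^+/R_n, \qquad H = F^+/R. \]
If $\calK$ is regular, then $\rho_0$ normalizes $R_n$, and so $R$ is normal in $W$.

\begin{proposition}
\label{criterion}
The polytope $\calK$ has a simple extension if and only if the natural map $H_n \to H$ is injective. In that case $\calP(R)$ is a simple extension that covers all others. If $\calK$ has a finite simple extension, then $H_n$ maps injectively to a finite quotient of $H$.
\end{proposition}

\begin{proof}
If the map is injective, then $R \cap F_n^+ = R_n$ and Proposition~\ref{polytopal} applies. Conversely, let $\calP$ be a simple extension. If $\calK$ is regular, let $W$ act on the flags of $\calP$, with $\rho_i$ sending each flag to its $i$-adjacent flag. If $\calK$ is chiral, map $W^+$ onto the automorphism group of $\calP$, using a base flag in the appropriate orbit. In both cases the kernel meets $F_n^+$ in exactly $R_n$, and so it contains $R$.
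\end{proof}

We call $\calP(R)$ the \emph{universal} simple extension of $\calK$ when it has facets $\calK$.

\subsection{Colored graphs}

A \emph{colored graph} is a bipartite graph, with white and black vertices, in which each vertex meets one edge of each color $1, \ldots, n$. An \emph{$ij$-circuit} is a component of the subgraph formed by the edges of two colors $i$ and $j$. Its \emph{length} is its number of white vertices.

Suppose that a colored graph $Y$ has a set of black vertices, called \emph{ports}, that meets each circuit exactly once. Assign to the ports distinct white vertices of another colored graph. To \emph{insert} $Y$, delete each port and its assigned vertex, and join their loose edges according to color. A circuit through a deleted white vertex now makes a detour along one circuit of $Y$. Thus insertion neither creates nor merges circuits, and we use the same name for a circuit before and after.

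\subsection{Groups}

Permutations act on the right. For a finite set $X$, let $\Alt^{\pm}(X)$ be the group of signed permutations of $X$ that induce an even permutation and change an even number of signs. In $\Alt(X)$ or $\Alt^{\pm}(X)$, a \emph{3-cycle} is an element of order 3 supported on three points of $X$. For $|X| \geq 5$, both groups are perfect, and their proper normal subgroups act trivially on $X$. Both are generated by the 3-cycles supported on any connected family of triples that covers $X$.

By a theorem of Marggraf \cite[Thm. 13.5]{wielandt}, a primitive group on $X$ contains $\Alt(X)$ if it contains a nontrivial cycle of length less than $|X|/2$. By a theorem of Schur, a perfect central extension of a finite group is finite.

Given a finite presentation, no algorithm decides whether a word is trivial, whether the group is trivial, or whether the group is finite \cite[Ch. IV]{ls}. Bridson and Wilton proved that no algorithm decides whether the group has a nontrivial finite quotient \cite[Thm. A]{bw}.

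\section{A colored graph from a presentation}
\label{graph}

Let $G$ be finitely presented. By adding generators, we may assume that the generating set $S$ contains a letter $1$, that every relation has the form $ab = c$ with $a, b, c \in S$, and that $s1 = s$ is a relation for each $s \in S$. We treat two cases together. In the \emph{twisted} case we are also given a letter $w$, other than the letter $1$, such that $ww = 1$ is a relation. It may or may not be trivial in $G$. In the \emph{untwisted} case we put $w = 1$.

A \emph{type} is an element of $S^n$. \emph{Equivalence} of types is the equivalence relation generated by
\begin{equation}
\label{equivalence}
(b, 1, \ldots, 1) \sim (c, a, \ldots, a) \quad \textrm{for each relation } ab = c.
\end{equation}
In particular, $(1, \ldots, 1) \sim (s, \ldots, s)$.

\subsection{The basic graph}

Choose a prime $p > 2|S|$ with $p \equiv 1 \pmod{n!}$. Note that $p \geq 73$. Let $Q$ be the free nilpotent group of class 2 and exponent $p$ on $q_1, \ldots, q_n$. The graph $Y$ has a white copy and a black copy of $Q$ as its vertices, and an edge of color $i$ joins each white $x$ to the black $xq_i$. (It is not connected.)

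The \emph{$k$th coordinate} $x_k \in \mathbb Z_p$ of a vertex $x$ is its exponent sum in $q_k$. It changes only along edges of color $k$. The ports of $Y$ are the black vertices with $\sum_k k x_k = 0$. Fix a surjection $\lambda: \mathbb Z_p \to S$ that sends more than half of $\mathbb Z_p$ to the letter $1$, and give $x$ the type $(\lambda(x_1), \ldots, \lambda(x_n))$.

\begin{lemma}
\label{basic}
The graph $Y$ has the following properties.
\begin{enumerate}
\item Every circuit has length $p$ and contains one port. Distinct circuits share at most one white vertex.
\item Let $e$ and $e'$ be vertex-disjoint edges of a circuit $f$. If $g$ and $g'$ are circuits other than $f$ through $e$ and $e'$, respectively, then $g$ and $g'$ are disjoint.
\item If $f$ is an $ij$-circuit with port $y$, and $e$ is an $i$-edge of $f$ not at $y$, then no other circuit through $e$ has port $y$.
\item Every type occurs at a white vertex. Every $ij$-circuit has a white vertex whose type has the letter $1$ in places $i$ and $j$.
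\end{enumerate}
\end{lemma}

\begin{proof}
The white vertices of an $ij$-circuit form a coset $x \langle q_i q_j^{-1} \rangle$, and (a) follows by looking at coordinates. On this coset, $(x_i, x_j)$ runs over all pairs with a given sum, which gives (d).

For (b), let $f$ have colors $i, j$, and let $l$ and $k$ be the colors of $g$ and $g'$ outside $\{i,j\}$. Suppose that $z$ is a common vertex of $g$ and $g'$. If $k \neq l$, then the $l$th coordinate is constant on $f \cup g'$, and on $g$ it takes that value only at the ends of $e$. So $z$ is on $e$, and likewise on $e'$, which is impossible. If $k = l$ and both edges have color $i$, then $g = g'$. This is impossible because the $j$th coordinate is constant on $g$ and differs on $e$ and $e'$.

So we may assume that $k = l$, that $e$ has color $i$, and that $e'$ has color $j$. Put $\sigma = q_i q_j^{-1}$ and $\tau = q_j q_l^{-1}$, and let the white ends of $e$ and $e'$ be $x$ and $x \sigma^a$. The circuits $g$ and $g'$ share an $l$-edge, so $\sigma^a \tau^b = (\sigma \tau)^c$ for some $b, c \in \mathbb Z_p$. This forces $a = b = c$ and then $a(a-1) = 0$. If $a = 0$, the edges have the same white end, and if $a = 1$, they have the same black end. This proves (b). Part (c) follows by applying (b) to $e$ and the $i$-edge at $y$.
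\end{proof}

\subsection{The construction}

Let $\Omega_0$ be a disjoint union of $N$ copies of $Y$. We call its white vertices \emph{nodes}. A pair of nodes in different copies is \emph{permitted} if their types are equivalent, or if we are in the twisted case and their types are $(w, 1, \ldots, 1)$ and $(1, \ldots, 1)$. We declare some permitted pairs to be \emph{linked}, so that the following extension property holds.

\begin{quote}
(E) Given at most $|Q|$ copies, and any prescription of which permitted pairs between them and one further copy are to be linked, some further copy has exactly those links to them.
\end{quote}

This is the usual property of random graphs. Link each permitted pair independently with probability $1/2$. The number of requirements is polynomial in $N$, and each fails with probability exponentially small in $N$. So a suitable choice exists for large $N$, and it can be found by a search. A \emph{clique} is a set of pairwise linked nodes.

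We obtain the graph $\Omega$ from $\Omega_0$ in two steps.

First, at each node $v$ we insert a graph with one port. It has a white and a black copy of $\mathbb Z_{m_v}$, with an $i$-edge from the white $x$ to the black $x + i$. Here $m_v \equiv 1 \pmod{n!}$ is a large integer to be chosen below, so there is one circuit for each pair of colors. The inserted vertices are the \emph{plain vertices over $v$}. They lie on exactly the circuits that passed through $v$.

Second, we insert further copies of $Y$, called \emph{connectors}. (The word \emph{copy} will always refer to $\Omega_0$.) We insert an \emph{ordinary} connector for each bijection from the ports of $Y$ to a clique of nodes of equivalent types. In the twisted case, we also fix a port $y_0$ and insert a \emph{twisted} connector for each bijection from the ports to a clique that sends $y_0$ to a node of type $(w, 1, \ldots, 1)$ and all other ports to nodes of type $(1, \ldots, 1)$. Each port that is sent to $v$ uses up its own white plain vertex over $v$. The edges of colors $2, \ldots, n$ created at the port $y_0$ of a twisted connector are called \emph{negative}. On a circuit that avoids color 1, there is an even number of negative edges between any two plain vertices.

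The white vertices of a circuit of $\Omega$ fall into $p$ consecutive \emph{arcs}, one for each of its nodes. If $b_v$ ports are sent to $v$, then each arc of $v$ has $\ell_v = m_v + (p-1) b_v$ vertices. Let $b$ bound the number of white vertices on a circuit that are not plain. This bound does not depend on the $m_v$. When the $m_v$ are large, we can place the connectors so that the first $b+1$ and the last $b+1$ vertices of every arc are plain, and we do so.

It remains to choose the $\ell_v$. Add distinct powers of 2 to one large integer to obtain numbers $d_v$ whose ratios are all less than $3/2$. The sums $d_f = \sum_{v \in f} d_v$ are then distinct for distinct circuits $f$. Let $M$ be a large multiple of $n!$ and of all the differences $d_f - d_g$ with $f \neq g$. Put $\ell_v = 2 - p + M d_v$ if $\sum_k k v_k = 0$, and $\ell_v = 1 + M d_v$ otherwise. Then $m_v \equiv 1 \pmod{n!}$, and $f$ has length $\ell_f = 1 + M d_f$.

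\begin{proposition}
\label{omega}
For large $M$, the graph $\Omega$ has the following properties.
\begin{enumerate}
\item The lengths of the circuits are odd and pairwise coprime, and their ratios are less than $2$.
\item Two circuits meet only if they meet in $\Omega_0$ or pass through linked nodes. If two distinct circuits come from the same copy, then their common white vertices lie in the arc of a common node.
\item Let $v$ and $v'$ be linked, and let $r, j, j'$ be distinct colors. If $v$ and $v'$ have equivalent types, then the $rj$-circuit through $v$ meets the $rj'$-circuit through $v'$ in an ordinary connector. In the twisted case, if their types are $(w,1,\ldots,1)$ and $(1,\ldots,1)$, then these circuits meet in a twisted connector.
\item Let $x$ and $y$ be white vertices of a circuit $f$, and let $c$ rotate the white vertices of $f$ by one step. If $x \neq y$, then for some $m$, the vertices $xc^m$ and $yc^m$ are plain and lie over distinct nodes. In any case, for some $m$, the vertices $xc^m$ and $yc^{-m}$ are plain and lie over distinct nodes that are not consecutive on $f$.
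\end{enumerate}
\end{proposition}

\begin{proof}
A prime that divides $\ell_f$ and $\ell_g$, with $f \neq g$, divides $M(d_f - d_g)$ and hence $M$, which is impossible. The rest of (a) is clear. For (b), two circuits that meet in a connector pass through nodes of its clique, and a clique has at most one node in each copy. For (c), Lemma~\ref{basic}(c) shows that each $rj$-circuit of $Y$ meets an $rj'$-circuit with a different port. Use (E) to extend $\{v, v'\}$ to a suitable clique, and send these two ports to $v$ and $v'$.

For (d), note that an arc of $f$ has at most $2\ell_f/p$ vertices. If $x \neq y$, we may assume that $y = xc^{\delta}$ with $0 < \delta < \ell_f/2$. If $\delta \leq b+1$, move $x$ to the last vertex of an arc. Otherwise, move $x$ to each of the last $b+1$ vertices of an arc in turn. Each time $y$ lands in another arc, and at least once it lands on a plain vertex. For the second claim, as $m$ runs over $\mathbb Z_{\ell_f}$, the difference between the positions of $xc^m$ and $yc^{-m}$ takes every value once. So at most $8\ell_f/p + 1$ values of $m$ put them in equal or consecutive arcs, and at most $2b$ values make one of them fail to be plain.
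\end{proof}

For distinct colors $r$ and $k$, call a circuit \emph{$(r,k)$-admissible} if it uses $r$ and avoids $k$. A \emph{hub} is a pair of copies with all permitted pairs between them linked. An \emph{$(r,k)$-patch} is a set of $(r,k)$-admissible circuits that has connected union and includes all the admissible circuits of some hub.

\begin{lemma}
\label{patches}
Patches have the following properties.
\begin{enumerate}
\item The $(r,k)$-admissible circuits of a hub form a patch. In the twisted case with $k = 1$, their union contains a closed walk with an odd number of negative edges.
\item Suppose that we are given at most three $(r,k)$-admissible circuits and at most three $(r',k')$-admissible circuits, and that the two families have disjoint unions. Then they extend to an $(r,k)$-patch and an $(r',k')$-patch with disjoint unions.
\item The set of all $(r,k)$-admissible circuits is a patch.
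\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{basic}(d), a node whose type has $s$ in place $k$ is joined within its copy, avoiding color $k$, to a node whose type has $s$ in place $k$ and $1$ elsewhere. Every edge of such a path lies on an admissible circuit. Proposition~\ref{omega}(c) now connects all the nodes of the hub with a given letter in place $k$. It also connects different letters, since $(s, \ldots, s) \sim (1, \ldots, 1)$. These connections change circuits only at plain vertices and in ordinary connectors, so for $k = 1$ they use an even number of negative edges. Changing circuits once in a twisted connector, as in Proposition~\ref{omega}(c), gives an odd number.

(b) Choose a node on each circuit of the first family. By (E), there is a new copy whose only links to the copies involved join each chosen node to the corresponding node of the new copy. There is then a second new copy that forms a hub with the first and has no other links to the copies involved. By (a) and Proposition~\ref{omega}(c), this hub extends the first family to a patch. Do the same for the second family, with no links to the first hub. The unions are disjoint by Proposition~\ref{omega}(b).

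(c) By (b), any two admissible circuits lie in a common patch.
\end{proof}

\subsection{Recovering the group}

Write $\Omega_+$ and $\Omega_-$ for the sets of white and black vertices of $\Omega$. Let $\Delta$ be a set of vertices, and let $\Pi$ be a group with an element $\varpi$ such that $\varpi^2 = 1$. In the untwisted case we require $\varpi = 1$. A \emph{transition system} on $\Delta$ with values in $(\Pi, \varpi)$ is a family of functions $\tau_{kl}: \Delta \to \Pi$, for $1 \leq k, l \leq n$, with two properties. First, $\tau_{kl} \tau_{lm} = \tau_{km}$. Second, if $k < l$ and $x, y \in \Delta$ lie on a circuit that avoids $k$ and $l$, then $\tau_{kl}(y) = \tau_{kl}(x)$, except that $\tau_{1l}(y) = \varpi \tau_{1l}(x)$ when the circuit has an odd number of negative edges between $x$ and $y$.

There is a natural transition system $t$ on all of $\Omega$ with values in $(G, w)$. At a black vertex of $\Omega_0$ of type $(s_1, \ldots, s_n)$, or at a plain vertex over a node of that type, put $t_{kl} = s_k^{-1} s_l$. Equivalent types give the same values, so we can extend $t$ as a constant over each ordinary connector. On twisted connectors we put $t_{kl} = 1$. This system is universal, in the following sense.

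\begin{proposition}
\label{transition}
Let $\Delta$ be obtained from $\Omega_+$ or $\Omega_-$ by deleting at most two vertices, and let $\tau$ be a transition system on $\Delta$ with values in $(\Pi, \varpi)$. Then there are a homomorphism $\Phi: G \to \Pi$ and elements $z_1, \ldots, z_n \in \Pi$ such that
\[ \tau_{kl} = z_k^{-1} \Phi(t_{kl}) z_l, \qquad \varpi = z_1^{-1} \Phi(w) z_1. \]
\end{proposition}

\begin{proof}
The plain vertices of $\Delta$ over a node $v$ lie on the same circuits, so they have a common value $\tau(v)$. We claim that $\tau(v) = \tau(v')$ when $v$ and $v'$ have equivalent types. By (E), there are two ordinary connectors that send one port $y$ to $v$ and to $v'$, and that agree on all other ports. Let $i, j, k, l$ be distinct. Choose a vertex $x$ of $Y$ on the $ij$-circuit through $y$, but not on the $i$-edge at $y$, that belongs to $\Delta$ in both connectors. We have $\tau_{kl}(x) = \tau_{kj}(x) \tau_{jl}(x)$. The two factors are determined by the $il$-circuit and the $ik$-circuit through $x$. By Lemma~\ref{basic}(c), these have ports other than $y$, so the factors are the same in both connectors. The left side is $\tau_{kl}(v)$ in one connector and $\tau_{kl}(v')$ in the other, which proves the claim.

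Thus $\tau$ is a function of the type $(s_1, \ldots, s_n)$ of a node. By Lemma~\ref{basic}(d), we can replace any two entries outside places $k$ and $l$ by $1$ without changing $\tau_{kl}$. So $\tau_{kl}$ depends only on $s_k$ and $s_l$. After replacing $\tau_{kl}$ by $z_k \tau_{kl} z_l^{-1}$ and $\varpi$ by $z_1 \varpi z_1^{-1}$, for suitable $z_k$, we may assume that $\tau$ is trivial at the type $(1, \ldots, 1)$.

Let $\Phi_l(s)$ be the value of $\tau_{kl}$ when $s_k = 1$ and $s_l = s$. By inserting a third index whose entry is $1$, we see that $\Phi_l$ does not depend on $k$, and that $\tau_{kl} = \Phi_k(s_k)^{-1} \Phi_l(s_l)$. Since $(s, \ldots, s) \sim (1, \ldots, 1)$, all the $\Phi_l$ are the same function $\Phi$. Then \eqref{equivalence} gives $\Phi(a) \Phi(b) = \Phi(c)$ for each relation, so $\Phi$ defines a homomorphism.

In the twisted case, choose $x$ as in the first paragraph, but in a twisted connector, with $y = y_0$ and $k = 1$. Both factors are now trivial, so $\tau_{1l}(x) = 1$. Crossing a negative edge to the node of type $(w, 1, \ldots, 1)$ gives $\varpi = \Phi(w)^{-1} = \Phi(w)$. Finally, $\tau$ and $\Phi(t)$ agree at the plain vertices and vary in the same way along circuits, so they agree on $\Delta$.
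\end{proof}

The system $t$ defines a covering graph $\Omega(G)$ of $\Omega$. Its vertices are the tuples $(x; g_1, \ldots, g_n)$, where $x$ is a vertex of $\Omega$ and the $g_k \in G$ satisfy $g_l = g_k t_{kl}(x)$. Along a lifted $i$-edge, every $g_k$ with $k \neq i$ stays the same, except that $g_1$ becomes $g_1 w$ on a negative edge. We define $\Omega(\overline G)$ in the same way for any quotient $\overline G$ of $G$.

\section{The facets}
\label{facets}

A \emph{labeling} is a pair $\theta = (\phi, \eps)$, with $\phi \in \Sym(n)$ and $\eps = \pm$. It defines an action of $F^+$ on $\Omega_\eps$, in which $a_i$ means ``follow the edge of color $\phi(i)$''. In the same way it defines an action on the vertices of $\Omega(G)$ over $\Omega_\eps$.

For a set $X$ of vertices, let $A_k^\theta(X) = \Alt(X \cap \Omega_\eps)$, except that in the twisted case with $\phi(k) = 1$ we use $\Alt^{\pm}(X \cap \Omega_\eps)$. Write $A_k^\theta = A_k^\theta(\Omega)$. Restricting the action to $F_k^+$ gives a homomorphism $F_k^+ \to A_k^\theta$, where in the signed case each negative edge changes the sign. The image does lie in $A_k^\theta$, since each $a_i a_j$ acts with odd order.

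Let $\Theta$ be either the set of all labelings or the set $\Theta^+$ of those with $\eps = \sgn \phi$. Let $R_k$ be the kernel of
\[ F_k^+ \to \prod_{\theta \in \Theta} A_k^\theta, \]
and identify $H_k = F_k^+/R_k$ with the image.

For a circuit $f$ and $i \neq j$, let $s_{ij}(f)$ be a power of $a_i a_j$ whose exponent is $1$ modulo $\ell_f$ and is divisible by the length of every other circuit. Under the labeling $(\phi, \eps)$, this element rotates $f$ by one step and fixes everything else if $f$ has colors $\phi(i), \phi(j)$. Otherwise it acts trivially.

\begin{lemma}
\label{generation}
Let $\theta = (\phi, \eps) \in \Theta$, let $i \neq k$, and let $P$ be the union of a $(\phi(i), \phi(k))$-patch. Let $J \leq H_k$ be generated by the elements $s_{ij}(f)$, where $f$ is in the patch and has colors $\phi(i), \phi(j)$. Then $J$ contains the subgroup $A_k^\theta(P)$ of the factor $A_k^\theta$.
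\end{lemma}

\begin{proof}
The generators act on $X = P \cap \Omega_\eps$ as cycles, and they generate a transitive group. Consider a system of blocks of size greater than 1. The support of a cycle either lies in one block or is a union of blocks. Since the lengths are coprime, some support lies in a block. Then every support has fewer points than two blocks, so every support lies in a block. By connectivity there is only one block. Thus the action is primitive, and by Marggraf's theorem $J$ induces $\Alt(X)$.

In the signed case, the pure sign changes induced by $J$ form an $\Alt(X)$-invariant group. It is either the group of all even sign changes or a subgroup of $\{\pm 1\}$. Suppose the latter. The image of $J$ is generated by elements of odd order, so it is $\Alt(X)$ or its perfect double cover. The stabilizer of a point of $X$ is then perfect, and cannot change the sign at that point. This contradicts Lemma~\ref{patches}(a). So in every case $J$ projects onto $A_k^\theta(P)$.

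Now let $\theta' = (\psi, \eps')$ be another labeling in $\Theta$. We claim that the kernel of $J \to A_k^{\theta'}$ acts nontrivially on $X$. If $\psi \neq \phi$, then $\{\psi(i), \psi(j)\} \neq \{\phi(i), \phi(j)\}$ for some $j \neq i, k$, and the kernel contains a generator $s_{ij}(f)$.

Otherwise $\theta' = (\phi, -\eps)$. The edges of color $\phi(i)$ match the white and black vertices of $P$, and under this matching each generator acts on the two sets as mutually inverse cycles. If the claim fails, then these two alternating actions have the same kernel. So some permutation of $P \cap \Omega_+$ conjugates every one of the cycles to its inverse. It preserves each circuit of the patch and reverses its cyclic order. But a circuit $f$ of the hub is crossed at three different nodes by three circuits of the patch from the same copy. By Proposition~\ref{omega}(b), they meet $f$ in three different arcs, so the cyclic order of three crossing points is preserved. This contradiction proves the claim.

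It follows that each of these kernels projects onto the perfect group $A_k^\theta(P)$. So does their iterated commutator, which lies in their intersection.
\end{proof}

\begin{proposition}
\label{facet-group}
We have $H_k = \prod_{\theta \in \Theta} A_k^\theta$. The subgroup $R_n$ defines a finite simple $(n-1)$-polytope, which is regular if $\Theta$ consists of all labelings and chiral if $\Theta = \Theta^+$. Its normal closure $R$ in $W^+$ is the normal closure of $R_1, \ldots, R_n$ in $F^+$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{patches}(c) and~\ref{generation}. Up to equivalence of actions, conjugation by some $a_i$ changes the sign $\eps$ of a labeling, and conjugation by a permutation composes $\phi$ with that permutation. So even words in the generators $\rho_i$ preserve $\Theta^+$, and odd words exchange it with its complement. Together with the first claim and Proposition~\ref{polytopal} in rank $n-1$, this proves the second. Finally, each coset of $F^+$ in $W^+$ has a representative of the form $\pi$ or $a_1 \pi$ with $\pi \in \Sym(n)$, and these conjugate $R_n$ to the subgroups $R_k$.
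\end{proof}

We write $\calK$ for the regular polytope and $\calK'$ for the chiral one. Both can be computed from the presentation, since their construction never tests an equation in $G$.

\section{The universal group}
\label{group}

Our goal now is to determine $H = F^+/R$. Let $u_k^\theta: A_k^\theta \to H$ be the natural homomorphism, with image $U_k^\theta$, and put $N^\theta = \langle U_1^\theta, \ldots, U_n^\theta \rangle$. These subgroups generate $H$. We regard a labeling $\theta = (\phi, \eps)$ as the isometry $\be_i \mapsto \eps \be_{\phi(i)}$ of $\mathbb R^n$. Then $\theta(\be_i - \be_j)$ records which circuits are rotated by $a_i a_j$, and in which direction.

For the next lemma, fix distinct $i, j, k, l$ and labelings $\theta = (\phi, \eps)$ and $\theta' = (\psi, \eps')$ in $\Theta$. For $x \in \Omega_\eps$, let $f(x)$ be the circuit through $x$ with colors $\phi(i), \phi(j)$. For $y \in \Omega_{\eps'}$, let $f'(y)$ be the circuit through $y$ with colors $\psi(i), \psi(j)$.

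\begin{lemma}
\label{commute}
Let $\xi \in A_k^\theta$ and $\eta \in A_l^{\theta'}$ be $3$-cycles on $\{x_1, x_2, x_3\}$ and $\{y_1, y_2, y_3\}$. Suppose that the six circuits $f(x_a)$ and $f'(y_a)$ are distinct, except that we allow $f(x_1) = f'(y_1)$ in two situations:
\begin{enumerate}
\item $\theta = \theta'$ and $x_1 \neq y_1$, or
\item $\theta(\be_i - \be_j) = -\theta'(\be_i - \be_j)$.
\end{enumerate}
Then $u_k^\theta(\xi)$ commutes with $u_l^{\theta'}(\eta)$.
\end{lemma}

\begin{proof}
The \emph{crossing circuit} of $x_a$ is the circuit through it with colors $\phi(i), \phi(l)$, and that of $y_a$ is the one with colors $\psi(i), \psi(k)$. Suppose first that the crossing circuits of the $x_a$ are disjoint from those of the $y_a$. By Lemma~\ref{patches}(b), the two families extend to patches with disjoint unions. By Lemma~\ref{generation}, our two elements are words in elements $s_{ih}(g)$ and $s_{ih'}(g')$, respectively, with $g$ in the first patch and $g'$ in the second. Two such elements involve at most three of the generators of $F$, so both lie in some $F_m^+$. They commute in $H_m$ because $g$ and $g'$ are disjoint, and the result follows.

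In general, we conjugate both elements by a power of $a_i a_j$, which lies in both $F_k^+$ and $F_l^+$. Since the lengths are coprime, this lets us rotate the circuits $f(x_a)$ and $f'(y_a)$ independently. If $f(x_1) = f'(y_1)$, we rotate that circuit first. The two points move in the same direction in situation (a), and in opposite directions in situation (b). A black point may be replaced by its white neighbor along the edge that this circuit shares with its crossing circuit. By Proposition~\ref{omega}(d), we can bring the two points to plain vertices over distinct nodes, which in situation (b) are not consecutive. In $\Omega_0$, their crossing circuits then meet $f(x_1)$ in vertex-disjoint edges. They are therefore disjoint in $\Omega$, by Lemma~\ref{basic}(b) and Proposition~\ref{omega}(b).

We move the remaining points one at a time, keeping the property that no crossing circuit fixed so far is one of the rotated circuits. This holds after the step above, because the colors differ. Let the next point lie on the rotated circuit $f$. By Lemma~\ref{basic}(a), some node $v$ of $f$ lies on none of the crossing circuits fixed so far. By (E), there is a new copy whose only link to the copies involved joins $v$ to the corresponding node. By Proposition~\ref{omega}(c), we can rotate $f$ until the crossing circuit of our point comes from the new copy. It is then disjoint from the earlier crossing circuits. At the end we are in the situation of the first paragraph.
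\end{proof}

\begin{proposition}
\label{independent}
If $\theta \neq \theta'$, then $N^\theta$ commutes with $N^{\theta'}$.
\end{proposition}

\begin{proof}
We must show that $U = U_k^\theta$ commutes with $U' = U_l^{\theta'}$. This is clear if $k = l$, so let $k \neq l$. We first note that
\begin{equation}
\label{differ}
[U, U'] = 1 \quad \textrm{if } \theta(\be_i - \be_j) \neq \theta'(\be_i - \be_j) \textrm{ for some } i, j \notin \{k, l\}.
\end{equation}
Indeed, the 3-cycles $\xi$ for which the three circuits $f(x_a)$ are distinct generate $A_k^\theta$. For each of them, the 3-cycles $\eta$ allowed by Lemma~\ref{commute} generate $A_l^{\theta'}$, since $y_1$ may be any point.

If \eqref{differ} does not apply, then $\theta^{-1} \theta'$ is the transposition $(k \; l)$, or else $n = 4$ and it is $-(i \; j)$ or $-(i \; j)(k \; l)$. Let $i, j \notin \{k, l\}$ be distinct. In these three cases, the inner product of $\theta(\be_i - \be_l)$ and $\theta'(\be_i - \be_k)$ is $2$, $0$, and $-1$, respectively. The inner product of $\be_i - \be_l$ and $\be_i - \be_k$ is $1$. So no labeling $\chi$ agrees with $\theta$ on $\be_i - \be_l$ and with $\theta'$ on $\be_i - \be_k$. By \eqref{differ}, every $U_j^\chi$ centralizes $U$ or centralizes $U'$.

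Now $a_i a_k$ lies in $F_j^+$, so in $H$ it is a product of commuting elements $h_\chi \in U_j^\chi$. The product of those $h_\chi$ that centralize $U$ acts on $U'$ just as $a_i a_k$ does. The elements $a_i a_k$ with $i \neq k, l$ generate $F_l^+$. Hence every inner automorphism of $U'$ is induced by an element that centralizes $U$. For each $\xi$ as above, Lemma~\ref{commute} gives a 3-cycle $\eta$ whose image commutes with that of $\xi$. The same is then true of every conjugate of $\eta$, and these generate $A_l^{\theta'}$.
\end{proof}

We now fix $\theta = (\phi, \eps)$ and drop it from the notation. After renumbering the groups $U_k$, we may assume that $\phi$ is the identity. If a circuit $f$ avoids color $k$, we regard $\Alt(f) = \Alt(f \cap \Omega_\eps)$ as a subgroup of $A_k$. In the signed case, an element that moves $x$ to $y$ changes the sign when $f$ has an odd number of negative edges between them.

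\begin{proposition}
\label{gluing}
Let $k \neq l$.
\begin{enumerate}
\item For every $X \subseteq \Omega_\eps$, the group $u_k(A_k(X))$ commutes with $u_l(A_l(\Omega_\eps \setminus X))$.
\item If $f$ avoids the colors $k$ and $l$, then $u_k$ and $u_l$ agree on $\Alt(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose distinct $i, j \notin \{k, l\}$. By symmetry, we may assume that $X$ meets at least three $ij$-circuits. Then $A_k(X)$ is generated by 3-cycles $\xi$ whose points lie on distinct $ij$-circuits. For each such $\xi$, the 3-cycles allowed by Lemma~\ref{commute} generate $A_l(\Omega_\eps \setminus \{x_1, x_2, x_3\})$.

(b) Let $f$ have colors $i, j$, and let $c \in \Alt(f)$ be the rotation induced by $s_{ij}(f)$. By Proposition~\ref{independent}, $u_l(c)$ acts on $U_k$ just as $s_{ij}(f)$ does, and hence just as $u_k(c)$ does. Let $\mu \in \Alt(f)$, and let $\xi \in A_k$ be a 3-cycle with at most one point on $f$. We can write $\mu = \mu_0 c^m$, where the supports of $\mu_0$ and $\xi$ are disjoint. By (a), conjugation by $u_l(\mu)$ and conjugation by $u_k(\mu)$ have the same effect on $u_k(\xi)$. Such elements generate $U_k$, so $u_l(\mu) u_k(\mu)^{-1}$ centralizes $U_k$. By symmetry, it centralizes $U_l$. Therefore $\mu \mapsto u_l(\mu) u_k(\mu)^{-1}$ is a homomorphism to the center of $\langle U_k, U_l \rangle$. It is trivial, since $\Alt(f)$ is perfect.
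\end{proof}

Let $m = |\Omega_+|$, and let $E$ be the commutator subgroup of $G \wr \Alt(m)$. It consists of the elements whose $m$ entries have trivial product in $G/[G,G]$.

\begin{theorem}
\label{structure}
The group $H$ is perfect, and the actions of $F^+$ on $\Omega(G)$ induce an epimorphism $H \to E^{|\Theta|}$ with central kernel.
\end{theorem}

\begin{proof}
The group $H$ is generated by perfect subgroups, so it is perfect. Consider the action on $\Omega(G)$ given by our fixed labeling. An element of $F_k^+$ preserves the coordinate $g_k$, apart from a factor $w$ for each change of sign. So its action depends only on its image in $A_k^\theta$. Hence $H$ acts, and every $N^{\theta'}$ with $\theta' \neq \theta$ acts trivially. By Proposition~\ref{independent}, it suffices to show that $N = N^\theta$ acts as $E$, with central kernel.

Use the coordinate $g_n$ to identify the vertices over $\Omega_\eps$ with $G \times \Omega_\eps$. Then $u_k(\xi)$ acts by
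\begin{equation}
\label{action}
(g, x) \mapsto (g \, t_{nk}(x) \, w^{\nu} \, t_{kn}(x \xi), \; x \xi),
\end{equation}
where $\nu = 1$ if $\xi$ changes the sign at $x$, and $\nu = 0$ otherwise. The image of $N$ is a perfect subgroup of $G \wr \Alt(m)$, so it lies in $E$. It contains $\Alt(m)$, the image of $U_n$. Compare $u_2(\xi)$ with $u_n(\xi)$ for a 3-cycle on points where $t_{n2}$ takes the values $1, 1, s$. This shows that the image contains $(s, s^{-1}, 1, \ldots, 1)$ for each $s \in S$. These elements and $\Alt(m)$ generate $E$.

For $\Delta \subseteq \Omega_\eps$, let $N(\Delta)$ be generated by the groups $u_k(A_k(\Delta))$. Suppose that $\Delta$ omits at most two points, and let $o \in \Delta$. We claim that any element of $N(\Delta)$ that fixes $(1, o)$ lies in $N(\Delta \setminus \{o\})$. Applying this three times shows that the kernel lies in $N(\Omega_\eps \setminus T)$ for every triple $T$. By Proposition~\ref{gluing}(a), it then commutes with the image of every 3-cycle, so it is central.

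To prove the claim, write $D = N(\Delta)$ and $D_x = N(\Delta \setminus \{x\})$ for $x \in \Delta$. Let $\xi \in A_k(\Delta)$ be a 3-cycle, and let $T$ consist of $x$ and the support of $\xi$. By Proposition~\ref{gluing}(b), $D_x$ is generated by $u_k(A_k(\Delta \setminus \{x\}))$ and $N(\Delta \setminus T)$, and the same holds with $x \xi$ in place of $x$. Since $u_k(\xi)$ centralizes $N(\Delta \setminus T)$, it conjugates $D_x$ to $D_{x\xi}$. Hence $h^{-1} D_x h = D_{xh}$ for all $h \in D$.

Let $\Pi$ be the quotient by $D_o$ of the stabilizer of $o$ in $D$. Choose $r_x \in D$ taking $o$ to $x$, with $r_o = 1$, and put
\[ \gamma(x, h) = r_x h r_{xh}^{-1} D_o \in \Pi. \]
Then $\gamma(x, hh') = \gamma(x, h) \gamma(xh, h')$, and $\gamma(x, h) = 1$ for $h \in D_x$. So we may define $\beta_k(x) = \gamma(x, u_k(\xi))$, where $\xi \in A_k(\Delta)$ is any element that takes $x$ to $o$ without a change of sign. In the twisted case, we may likewise define $\varpi = \gamma(o, u_1(\xi))$, where $\xi \in A_1(\Delta)$ fixes $o$ and changes its sign. Then $\varpi^2 = 1$, and for every $\xi \in A_k(\Delta)$, with $\nu$ as in \eqref{action},
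\[ \gamma(x, u_k(\xi)) = \beta_k(x) \, \varpi^{\nu} \, \beta_k(x\xi)^{-1}. \]
By Proposition~\ref{gluing}(b), the functions $\tau_{kl} = \beta_k^{-1} \beta_l$ form a transition system on $\Delta$. Take $\Phi$ and $z_k$ from Proposition~\ref{transition}, and put $\zeta(x) = \beta_n(x) z_n^{-1}$. Then $\beta_k(x) = \zeta(x) \Phi(t_{nk}(x)) z_k$. Comparing with \eqref{action}, we find that
\[ \gamma(x, h) = \zeta(x) \Phi(g) \zeta(xh)^{-1} \quad \textrm{whenever } (1, x) h = (g, xh). \]
This holds first for the generators of $D$, and then for their products. If $h$ fixes $(1, o)$, it follows that $h D_o = \gamma(o, h) = 1$, as claimed.
\end{proof}

\section{Simple extensions}
\label{consequences}

We start with the untwisted construction.

\begin{theorem}
\label{universality}
Let $n \geq 4$. From a finite presentation of a group $G$, one can compute a finite regular $(n-1)$-polytope $\calK$ and a finite chiral $(n-1)$-polytope $\calK'$ with the following properties.
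\begin{enumerate}
\item Both have universal simple extensions. The groups of these extensions have normal subgroups of finite index that are perfect central extensions of $E^{2 \cdot n!}$ and $E^{n!}$, respectively, where $E$ is the commutator subgroup of some $G \wr \Alt(m)$.
\item Each universal extension is finite if and only if $G$ is finite.
\item If $H_1(G) = H_2(G) = 0$, then each of the two groups has a normal subgroup of finite index that is a direct power of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $H_n$ acts faithfully through the actions of $H$ on $\Omega$, so it embeds in $H$. Part (a) now follows from Proposition~\ref{criterion} and Theorem~\ref{structure}, and (b) follows from Schur's theorem. In (c) we have $E = G \wr \Alt(m)$. The kernel $H^0$ of the actions of $H$ on $\Omega$ is a central extension of $G^{m|\Theta|}$, and every central extension of this group splits. So $[H^0, H^0] \cong G^{m|\Theta|}$. The quotient of $H$ by this subgroup is a perfect central extension of a finite group, so it is finite.
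\end{proof}

\begin{corollary}
For every $n \geq 4$, every finitely presented group embeds in the group of a universal simple regular $n$-polytope with finite facets, and in that of a universal simple chiral $n$-polytope with finite facets. In particular, these groups can have unsolvable word problem.
\end{corollary}

\begin{proof}
Every finitely presented group embeds in a finitely presented acyclic group \cite{bdm}, to which Theorem~\ref{universality}(c) applies.
\end{proof}

The quotients of $G$ give further extensions, in both the twisted and the untwisted case.

\begin{proposition}
\label{quotients}
Let $\overline G$ be a quotient of $G$, and in the twisted case suppose that $w \neq 1$ in $\overline G$. Then $\calK$ has a regular simple extension and $\calK'$ has a simple extension, both finite if $\overline G$ is finite. If $G \to \overline G$ factors through a quotient $\widehat G$ with strictly smaller kernel, then $\calK$ also has a chiral simple extension, which is finite if $\widehat G$ is finite.
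\end{proposition}

\begin{proof}
The kernel of the actions of $F^+$ on $\Omega(\overline G)$, for $\theta \in \Theta$, meets $F_n^+$ in $R_n$. It is normal in $W^+$, and it is normal in $W$ when $\Theta$ consists of all labelings. So Proposition~\ref{polytopal} gives the first claim.

For the second, use $\Omega(\widehat G)$ for the labelings in $\Theta^+$ and $\Omega(\overline G)$ for the others. The kernel is again normal in $W^+$ and meets $F_n^+$ in $R_n$. Choose $g \in G$ that is trivial in $\overline G$ but not in $\widehat G$, and choose $\theta \notin \Theta^+$. Some element of $N^\theta$ maps to $(g, g^{-1}, 1, \ldots, 1) \in E$. It lies in the kernel, but its conjugate by $\rho_1$ does not. So the extension is chiral.
\end{proof}

\begin{theorem}
\label{flat-or-chiral}
The regular polytope $\calK$ of Theorem~\textup{\ref{universality}} has a finite, flat, regular simple extension $\calP_0$.
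\begin{enumerate}
\item If $G \neq 1$, then $\calK$ has a chiral simple extension. Otherwise $\calP_0$ is its only simple extension.
\item If $G$ has a nontrivial finite quotient, then $\calK$ has a finite chiral simple extension. Otherwise $\calP_0$ is its only finite simple extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{quotients} with $\overline G = 1$. This gives the chiral extensions, and it gives a regular extension $\calP_0$ that corresponds to the quotient $H/H^0 \cong H_n$. The polytope $\calP_0$ has $n$ times as many flags as $\calK$, so it has $n$ facets. Every vertex lies on $n$ facets, and so $\calP_0$ is flat.

Let $\calP$ be a simple extension, and let $\overline H$ be the image of $H$ in the action on its flags. Suppose that $G = 1$, or that $\calP$ is finite and $G$ has no nontrivial finite quotient. By Theorem~\ref{structure}, the image of $H^0$ in $\overline H$ is central. Since $H = H^0 H_n$ is perfect, $\overline H$ is the image of $H_n$, which has trivial center. So $H^0$ acts trivially, and $\calP_0$ covers $\calP$. But $\calP$ has at least $n$ facets, and hence at least as many flags as $\calP_0$. Therefore $\calP \cong \calP_0$.
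\end{proof}

The twisted construction lets us control whether there are any simple extensions.

\begin{theorem}
\label{existence}
Let $n \geq 4$. From a finite presentation of a group $G_0$ and a word $w_0$, one can compute a finite regular $(n-1)$-polytope $\calK$ and a finite chiral $(n-1)$-polytope $\calK'$ with the following properties.
\begin{enumerate}
\item If $w_0 \neq 1$ in $G_0$, then $\calK$ has regular and chiral simple extensions, and $\calK'$ has a simple extension. Otherwise neither has a simple extension.
\item If $w_0 \neq 1$ in some finite quotient of $G_0$, then these extensions can be chosen to be finite. Otherwise neither polytope has a finite simple extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Add to $G_0$ a generator $s$ and the relation $w^2 = 1$, where $w = [w_0, s]$. Let $G$ be the direct product of this group with $\mathbb Z_2$, and apply the twisted construction. If $w_0 \neq 1$ in a quotient $\overline{G_0}$, then $w \neq 1$ in $\overline G = \mathbb Z_2 \wr \overline{G_0}$, where $s$ generates one coordinate. Proposition~\ref{quotients}, with $\widehat G = \overline G \times \mathbb Z_2$, gives all of the required extensions.

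Now choose $\theta = (\phi, \eps) \in \Theta$ with $\phi(n) = 1$, and let $V \leq A_n^\theta$ be the group of pure sign changes. It is not central in $H_n$. Its image in $E$ consists of tuples with entries in $\{1, w\}$. If $w_0 = 1$, this image is trivial, so by Theorem~\ref{structure}, $V$ maps into the center of $H$. Then $H_n \to H$ is not injective, and Proposition~\ref{criterion} completes the proof of (a).

Finally, suppose that $w_0$ is trivial in every finite quotient of $G_0$, so that the same holds for $w$ and $G$. Let $E_1$ be a normal subgroup of finite index in $E$. The elements $g \in [G, G]$ with $(g, 1, \ldots, 1) \in E_1$ form a normal subgroup $G_1$ of $G$, of finite index in $[G, G]$. The finitely generated group $G/G_1$ has a finite commutator subgroup. So its center has finite index, and it is residually finite. Hence $w \in G_1$, and the image of $V$ lies in $E_1$. It follows that $V$ maps into the center of every finite quotient of $H$, and again Proposition~\ref{criterion} applies.
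\end{proof}

\begin{theorem}
\label{undecidable}
Fix $n \geq 4$. For finite regular $(n-1)$-polytopes $\calK$, each of the following questions is undecidable.
\begin{enumerate}
\item Does $\calK$ have a simple extension? A regular one?
\item Does $\calK$ have a finite simple extension? A finite regular one?
\item Does $\calK$ have a chiral simple extension?
\item Does $\calK$ have a finite chiral simple extension?
\item Given that it exists, is the universal simple extension of $\calK$ finite?
\end{enumerate}
Questions \textup{(c)}, \textup{(d)} and \textup{(e)} remain undecidable when a finite regular simple extension of $\calK$ is supplied. They are also undecidable for finite chiral polytopes $\calK$.
\end{theorem}

\begin{proof}
By Theorem~\ref{existence}, an algorithm for (a) or (c) would solve the word problem. An algorithm for (b) or (d), applied to each generator of $G_0$ in turn, would decide whether $G_0$ has a nontrivial finite quotient. By Theorem~\ref{universality}, an algorithm for (e) would decide whether $G$ is finite. For (c), (d) and (e), these arguments apply to $\calK'$ as well. The statement about a supplied extension follows from Theorems~\ref{universality} and~\ref{flat-or-chiral}, since $\calP_0$ can be computed along with $\calK$.
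\end{proof}

An infinite universal polytope with finite facets and vertex-figures covers infinitely many finite polytopes of the same type, provided that its group is residually finite \cite[Sec. 4C]{arp}. That conclusion can fail completely for simple polytopes.

\begin{corollary}
Let $n \geq 4$.
\begin{enumerate}
\item There are finite regular and finite chiral $(n-1)$-polytopes that are facets of simple chiral polytopes, but that have no finite simple extension.
\item There is a finite regular $(n-1)$-polytope with an infinite universal simple extension and exactly one finite simple extension.
\item Among the finite regular $(n-1)$-polytopes $\calK$ that have a finite chiral simple extension, the number of flags of the smallest one is not bounded by any computable function of the number of flags of $\calK$.
\end{enumerate}
\end{corollary}

\begin{proof}
Higman's group is infinite and finitely presented, and has no nontrivial finite quotient \cite{higman}. Using it in Theorem~\ref{existence} gives (a), and using it in Theorems~\ref{universality} and~\ref{flat-or-chiral} gives (b). A bound as in (c) would reduce question (d) of Theorem~\ref{undecidable} to a finite search.
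\end{proof}

The first entry in the Schl\"afli symbol of our facets is the product of the lengths of all the circuits of $\Omega$, so it grows with the presentation. This suggests the following problem.

\begin{problem}
Determine whether the questions in Theorem~\textup{\ref{undecidable}} are undecidable for the polytopes $\calK$ of some fixed type $\{q, 3, \ldots, 3\}$.
\end{problem}

The proof of Lemma~\ref{commute} relies on the fact that any three vertices of the vertex-figure lie in a common facet. This fails for the cube.

\begin{problem}
Determine whether existence and finiteness are decidable for universal polytopes whose vertex-figures are cubes.
\end{problem}

\end{document}
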